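\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Recurrences for rook walks in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 33C45, 33F10, 39A06}

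\begin{abstract}
Let $r_d(n)$ be the number of rook walks from the origin to $(n,\dots,n)$ in $\Z^d$. Kauers and Zeilberger guessed linear recurrences for these sequences up to $d=12$ and posed their proof as a challenge. The guessed recurrences have order $d$ and degrees $1,4,9,18,\dots,261$. We prove that the minimal order is exactly $d$ for every $d\geq2$, and we give a determinantal formula for the minimal recurrence. Its degree is at most $\binom d3+\lfloor(d+1)^2/4\rfloor-1$, which is the guessed degree in all eleven cases. We also bound the degrees of recurrences of higher order, and we show that any recurrence which holds for an explicit number of consecutive terms holds for all terms. The main step is the irreducibility of a difference module attached to the $d$-th symmetric power of the Laguerre equation. We prove it by giving the moves of the rook a variable weight and deforming a hypothetical submodule with this weight.
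\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Diagonal rook walks}
Let $d\geq 2$. A \emph{rook walk} in $\Z^d$ is a finite sequence of steps, each of which increases one coordinate by a positive integer and fixes the others. We write $r_d(n)$ for the number of rook walks from the origin to $(n,\dots,n)$, so that
\[
r_d(n)=[x_1^n\cdots x_d^n]\ \Big(1-\sum_{i=1}^d\frac{x_i}{1-x_i}\Big)^{-1}.
\]
A \emph{recurrence} of order at most $\rho$ and degree at most $E$ is a relation
\begin{equation}\label{eq:rec}
q_0(n)\,r_d(n)+q_1(n)\,r_d(n+1)+\dots+q_\rho(n)\,r_d(n+\rho)=0,
\end{equation}
where the $q_i$ are polynomials of degree at most $E$, not all zero.

A recurrence exists for every $d$ by Lipshitz's theorem on diagonals \cite{Lip88}, but the general bounds for its size, such as those of \cite{BLS13}, are at least exponential in $d$. For $d=2$ the generating function is algebraic. For $d=3$ a recurrence was conjectured by Erickson, Fernando and Tran \cite{EFT10} and proved by Bostan, Chyzak, van Hoeij and Pech \cite{BCHP11} by creative telescoping. Kauers and Zeilberger \cite{KZ11} then guessed recurrences of the following sizes:
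\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccccc}
d&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\text{order}&2&3&4&5&6&7&8&9&10&11&12\\
\text{degree}&1&4&9&18&31&50&75&108&149&200&261
\end{array}
\end{equation}
They posed the rigorous derivation of these recurrences as a challenge. Creative telescoping treats one value of $d$ at a time, and does not by itself show that its output has minimal order. To our knowledge neither row of \eqref{eq:table} has been established for general $d$.

In this paper we determine the minimal recurrence in every dimension. The proofs use no machine computation.

\subsection{The recurrence of minimal order}
We put
\[
e_d:=\Big\lfloor\frac{(d+1)^2}{4}\Big\rfloor-1=d-1+\Big\lfloor\frac{(d-1)^2}{4}\Big\rfloor .
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$.
\begin{enumerate}
\item The sequence $r_d$ satisfies, for all $n\geq1$, a recurrence $\sum_{i=0}^dp_i(n)\,r_d(n+i)=0$ with $p_i\in\Q[n]$, $p_0p_d\neq0$ and
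\[
\deg p_i\leq\binom d3+e_d .
\]
The $p_i$ are the determinants \eqref{eq:pi}.
\item No recurrence of order less than $d$ holds for all large $n$. Thus the recurrence in \textup{(1)} is unique up to a rational factor.
\item One has
\[
\lim_{n\to\infty}\sum_{i=0}^d\frac{p_i(n)}{p_d(n)}\lambda^i
=(\lambda-1)^{\lfloor d/2\rfloor}\prod_{0\leq j<d/2}\Big(\lambda-\Big(\frac{d+1-j}{j+1}\Big)^{d-2j}\Big).
\]
\end{enumerate}
\end{theorem}

For $2\leq d\leq12$ the bound in (1) is the last row of \eqref{eq:table}. We do not prove that this bound is attained for every $d$.

\subsection{Higher orders and a finite criterion}
It is known that one can often lower the degree of a recurrence by raising its order; see Chen and Kauers \cite{CK12}. For rook walks we obtain the following.

\begin{theorem}\label{thm:curve}
For every $\rho\geq d$, the sequence $r_d$ satisfies for all $n\geq1$ a recurrence of order at most $\rho$ and degree at most
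\[
e_d+\Big\lfloor\frac{1}{\rho+1-d}\binom d3\Big\rfloor .
\]
\end{theorem}

For $d=3$ and $\rho=4$ this gives degree $3$, the size of the recurrence in \cite{EFT10}. For large $\rho$ it shows that $\sum_nr_d(n)x^n$ satisfies an inhomogeneous linear differential equation of order at most $e_d$ with polynomial coefficients.

The next result turns the verification of a guess on finitely many terms into a proof.

\begin{theorem}\label{thm:zero}
Let $\rho,E\geq0$ and let $q_0,\dots,q_\rho\in\C[n]$ have degree at most $E$. If \eqref{eq:rec} holds for
\[
d(E+1)+\rho\,e_d+\binom d3
\]
consecutive positive integers $n$, then it holds for all $n\geq1$.
\end{theorem}

Either \eqref{eq:pi} or Theorem \ref{thm:zero} reduces the correctness of the coefficient lists of \cite{KZ11} to a finite check, which we have not run. We also do not treat the asymptotic expansions suggested in that paper.

\subsection{An irreducible difference module}
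The number $r_d(n)$ is an integral of the $d$-th power of a Laguerre polynomial. Working modulo integration by parts, we construct in \S\ref{sec:module} a $d$-dimensional $\C(n)$-vector space $M$, a bijection $\sigma$ of $M$ which is semilinear for $n\mapsto n+1$, and a class $\omega\in M$ representing $r_d(n)$. The lower bound for the order comes from the following statement.

\begin{theorem}\label{thm:irred}
The only $\sigma$-stable $\C(n)$-subspaces of $M$ are $0$ and $M$.
\end{theorem}

The idea of the proof is to give each step the weight $1/c$. This puts $M$ in a family with a connection in $c$, and the connection is irreducible because it comes from a Fourier transform. A $\sigma$-stable subspace at $c=1$ extends horizontally as a power series in $c-1$. The essential point is that the extension remains rational in $n$, which we prove by an estimate at $n=\infty$. It then yields a proper subspace stable under the connection, a contradiction. The degree bounds come from a separate estimate for the poles of determinants of shifts of $\omega$.

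Several ingredients have earlier sources. Integrals of products of Laguerre polynomials entered enumeration with Even and Gillis \cite{EG76}. Symmetric powers of a second order equation are used in a similar way for Bessel moments in \cite{BS08,FSY22}. Lemma \ref{lem:fourier} is an instance of the standard irreducibility argument for Fourier transforms \cite{Kat90}. Comparing lattices along an orbit of the shift is in the spirit of van Hoeij's finite singularities \cite{vH99}, and the deformation in $c$ is isomonodromic in the sense of Birkhoff's theory; see \cite{Bor04}.

\subsection{Organization}
Section \ref{sec:prelim} constructs $M$ and collects the facts on difference modules and polynomial matrices that we need. Section \ref{sec:det} contains the determinant estimate. Theorem \ref{thm:irred} is proved in Section \ref{sec:irred}, and Theorems \ref{thm:main}--\ref{thm:zero} in Section \ref{sec:proofs}.

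\section{Preliminaries}\label{sec:prelim}

\subsection{Laguerre polynomials}
Let $U_n(t)=\sum_k\binom nk t^k/k!$, the $n$-th Laguerre polynomial evaluated at $-t$. For $n\geq1$, comparison of coefficients gives
\begin{equation}\label{eq:laguerre}
\begin{gathered}
tU_n'=n(U_n-U_{n-1}),\qquad U_n'-U_{n-1}'=U_{n-1},\\
(n+1)U_{n+1}=(2n+1+t)U_n-nU_{n-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:integral}
For $n\geq1$ one has $r_d(n)=\int_0^\infty(U_n-U_{n-1})^d\,e^{-t}\,dt$.
\end{lemma}

\begin{proof}
We have $U_n-U_{n-1}=\sum_{k\geq1}\binom{n-1}{k-1}t^k/k!$. A walk with $k_i$ steps in direction $i$ consists of a composition of $n$ into $k_i$ parts for each $i$, together with one of $(\sum k_i)!/\prod k_i!$ interleavings. Now use $\int_0^\infty t^ke^{-t}dt=k!$.
\end{proof}

\subsection{The twisted de Rham module}\label{sec:module}
Let $\K$ be a field of characteristic zero and let $c\in\K\setminus\{0,-1,\dots,-d\}$. From now on $n$ is an indeterminate and $F=\K(n)$. We grade $R=F[t^{\pm1},U,V]$ by the degree in $U,V$. Define an $F$-linear derivation $\theta$ and a $\K$-algebra automorphism $\sigma$ of $R$ by
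\begin{gather*}
\theta t=t,\qquad \theta U=n(U-V),\qquad \theta V=n(U-V)-tV,\\
\sigma n=n+1,\qquad\sigma t=t,\qquad \sigma U=\frac{(2n+1+t)U-nV}{n+1},\qquad\sigma V=U .
\end{gather*}
By \eqref{eq:laguerre}, they correspond to $t\,d/dt$ and to the shift of $n$ when $U=U_n$ and $V=U_{n-1}$. They commute, since both composites send $V$ to $n(U-V)$ and $U$ to $n(U-V)+tU$. We put
\[
\nabla:=\theta-ct,\qquad H:=R_d/\nabla R_d,\qquad S:=F[U,V]_d ,
\]
and write $[f]$ for the class of $f\in R_d$ in $H$.

\begin{lemma}\label{lem:dimension}
The map $S\to H$ is bijective. The image $M$ of $t^kS$ in $H$ is the same for all $k\geq1$. It has dimension $d$, and $\sigma M=M$.
\end{lemma}

\begin{proof}
For $s\in S$ and $k\in\Z$ we have
\[
\nabla(t^ks)=t^k(k+nN)s-t^{k+1}Cs ,
\]
where $N$ is the derivation with $NU=NV=U-V$, and $C$ multiplies $U^{d-j}V^j$ by $c+j$. The operator $C$ is invertible, and $N$ is nilpotent of rank $d$ on $S$. Hence $k+nN$ is invertible for $k\neq0$.

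Modulo $\nabla R_d$ we can therefore lower positive powers of $t$ and raise negative ones, so $S\to H$ is surjective. Suppose that $f\neq0$ and $\nabla f\in S$. The highest power of $t$ in $f$ must be $t^{-1}$. The lowest term of $f$ then gives a nonzero term of $\nabla f$ with a negative power of $t$, which is impossible. So the map is injective.

The same formula gives $[tS]=[NS]$, and $[t^{k+1}S]=[t^kS]$ for $k\geq1$. Thus $M$ has dimension $d$ and is the image of $tF[t]S$, which $\sigma$ preserves.
\end{proof}

A second set of coordinates is better adapted to our estimates. Put
\[
X:=n(U-V),\qquad B:=tV,\qquad Y:=X-B .
\]
Then
\begin{equation}\label{eq:XB}
\begin{gathered}
\theta X=nB,\qquad\theta B=B+tY,\qquad\theta Y=(n-1)B-tY,\\
\sigma B=B+\frac tnX,\qquad\sigma X=X+\sigma B,\qquad\sigma Y=X .
\end{gathered}
\end{equation}
Let
\[
m_j:=X^{d-j}Y^j,\qquad g_j:=m_j-m_{j+1}=X^{d-1-j}Y^jB,\qquad \mu_i:=X^{d-i}(nB)^i .
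\]
From \eqref{eq:XB} we obtain two reduction formulas, in which terms with an index out of range have coefficient zero:
\begin{align}
\nabla(t^km_j)&=t^k\big(k\,m_j+(d-j)n\,g_j+j(n-1)\,g_{j-1}\big)-(c+j)\,t^{k+1}m_j,\label{eq:red-m}\\
\nabla(t^k\mu_i)&=t^k\big((k+i)\mu_i+(d-i)\mu_{i+1}\big)+t^{k+1}\big(i\,n\,\mu_{i-1}-(c+i)\mu_i\big).\label{eq:red-mu}
\end{align}
For a subring $\sO\subseteq F$, let $I(\sO)$ be the degree $d$ part of the ideal $(t,B)$ of $\sO[t,X,B]$. It is spanned over $\sO$ by the $g_j$ and the $t^km_j$ with $k\geq1$.

\begin{lemma}\label{lem:basis}
The classes $[g_0],\dots,[g_{d-1}]$ form a basis of $M$. If $\K[n]\subseteq\sO$, then the image of $I(\sO)$ in $H$ is their $\sO$-span.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{eq:red-m} by induction on $k$. Since $tV=B$ and $tU=B+tX/n$, we have $t^{d+1}S\subseteq I(F)\subseteq tF[t]S$. So the $d$ classes $[g_j]$ span $M$, and they form a basis by Lemma \ref{lem:dimension}.
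\end{proof}

All coordinates and determinants in $M$ refer to this basis. They are computed by \eqref{eq:red-m}, whose only divisions are by the elements $c+j$. In particular they are compatible with specialization of $c$. We define
\begin{equation}\label{eq:omega}
\omega:=n^{-d}[tX^d]=\frac dc\,n^{1-d}[g_0].
\end{equation}
The module $M$ of the introduction is the one with $\K=\C$ and $c=1$.

\begin{lemma}\label{lem:evaluation}
Let $\K=\C$ and $c=1$. For every integer $\nu\geq1$ there is a nonzero vector $(\gamma_0(\nu),\dots,\gamma_{d-1}(\nu))$ with the following property. If $u=\sum_{i\geq0}q_i\,\sigma^i\omega$ is a finite sum with $q_i\in\C[n]$, then the coordinates $u_j$ of $u$ are regular at $\nu$, and
\[
\sum_ju_j(\nu)\gamma_j(\nu)=\sum_iq_i(\nu)\,r_d(\nu+i).
\]
\end{lemma}

\begin{proof}
Let $\sO$ be the local ring of $\C[n]$ at $\nu$. For $f\in\sO[t,X,B]_d$, substitute $n=\nu$, $U=U_\nu$, $V=U_{\nu-1}$, and let $J(f)=\int_0^\infty fe^{-t}\,dt/t$. The specializations of $X$ and $B$ vanish at $t=0$. Hence the integral converges and $J(\nabla f)=0$. Put $\gamma_j(\nu)=J(g_j)$; then $\gamma_0(\nu)>0$.

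By \eqref{eq:XB}, the class $\sigma^i\omega$ is represented by $f_i=(n+i)^{-d}\,t\,(\sigma^iX)^d\in I(\sO)$, and $J(f_i)=r_d(\nu+i)$ by Lemma \ref{lem:integral}. Formula \eqref{eq:red-m} writes $f_i$ as an $\sO$-combination of the $g_j$ plus an element of $\nabla\sO[t,X,B]_d$. Applying $J$ proves the claim.
\end{proof}

\subsection{Difference modules at infinity}
Let $A$ be a domain containing $\Q$, and let $\sigma$ act on $A[[1/n]]$ by $n\mapsto n+1$. A \emph{$\sigma$-lattice} is a finite free $A[[1/n]]$-module $\Lambda$ with a semilinear bijection $\sigma$. We write $\Lambda[n]$ for the module obtained by inverting $1/n$. On $\ol\Lambda=\Lambda/n^{-1}\Lambda$ the map $\sigma$ induces an $A$-linear map $\ol\sigma$. The following facts belong to the classical formal theory \cite{vdPS97}; we include the proof because we need coefficients in a ring.

\begin{lemma}\label{lem:formal}
\leavevmode
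\begin{enumerate}
\item If the maps $\ol\sigma$ of two $\sigma$-lattices $\Lambda,\Lambda'$ have no common eigenvalue, then every linear map $\Lambda[n]\to\Lambda'[n]$ commuting with $\sigma$ is zero.
\item Suppose that $\ol\Lambda=\bigoplus_\alpha\ol\Lambda_\alpha$ with free $\ol\sigma$-stable summands, that $\ol\sigma-\lambda_\alpha$ is nilpotent on $\ol\Lambda_\alpha$, and that $\lambda_\alpha-\lambda_\beta$ is a unit of $A$ for $\alpha\neq\beta$. Then this decomposition lifts to a decomposition $\Lambda=\bigoplus_\alpha\Lambda_\alpha$ into $\sigma$-lattices.
\item If moreover $A$ is a field, then every $\sigma$-stable subspace of $\Lambda[n]$ is the sum of its intersections with the $\Lambda_\alpha[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The leading coefficient in $n$ of a nonzero such map would intertwine the two maps $\ol\sigma$.

(2) For $k\geq1$, a change of basis $1+Pn^{-k}$ leaves the matrix of $\sigma$ unchanged modulo $n^{-k}$ and adds $\ol\sigma P-P\ol\sigma$ to the coefficient of $n^{-k}$. This commutator is bijective on the off-diagonal blocks, so these can be removed successively.

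(3) Every subquotient of $\Lambda_\alpha[n]$ inherits a $\sigma$-lattice on which $\lambda_\alpha$ is the only eigenvalue of $\ol\sigma$. By (1), different summands have no common composition factor. The assertion follows.
\end{proof}

To apply this to $M$, put $\tau=t/n$. Formula \eqref{eq:red-m} becomes
\begin{equation}\label{eq:red-infty}
(c+j)[\tau^{k+1}m_j]=\frac kn[\tau^km_j]+(d-j)[\tau^kg_j]+j\Big(1-\frac1n\Big)[\tau^kg_{j-1}].
\end{equation}
By \eqref{eq:XB}, the elements $\sigma^{\pm1}g_j$ are polynomials in $\tau,X,B$ which lie in the ideal $(\tau,B)$ and have coefficients regular at $n=\infty$. Hence, if $A\subseteq\K$ contains $c$ and all $(c+j)^{-1}$, then
\begin{equation}\label{eq:lattice}
\Lambda:=\bigoplus_{j=0}^{d-1}A[[1/n]]\,[g_j]\quad\text{is a $\sigma$-lattice.}
\end{equation}

\subsection{Minimal polynomial bases}

\begin{theorem}[{Forney \cite{For75}}]\label{thm:forney}
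Let $G$ be a $d\times s$ matrix of rank $d$ over $\K(n)$. Suppose that its maximal minors, multiplied by a common nonzero rational function, are polynomials of degree at most $h$. Then $\ker G$ has a basis of $s-d$ polynomial vectors whose degrees have sum at most $h$.
\end{theorem}

\section{The determinant estimate}\label{sec:det}

In this section $\K=\C$ and $c=1$. Put $\varphi(a)=a(d-1-a)$ and $\kappa=\lfloor(d-1)/2\rfloor$. For $\rho\geq d-1$ define
\[
\Delta_\rho(n):=\prod_{k=0}^{\rho}(n+k)^{\,d-1+\varphi(\min(k,\,\rho-k,\,\kappa))}.
\]

\begin{proposition}\label{prop:det}
For $0\leq i_1<\dots<i_d\leq\rho$, the rational function $\Delta_\rho\det(\sigma^{i_1}\omega,\dots,\sigma^{i_d}\omega)$ is a polynomial of degree at most $(\rho+1-d)\,e_d+\binom d3$.
\end{proposition}

\subsection{Lattices at a finite point}
Let $\sO$ be the local ring of $\C[n]$ at a point, and let $L_i$ be the $\sO$-span of $\sigma^i[g_0],\dots,\sigma^i[g_{d-1}]$.

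\begin{lemma}\label{lem:regular}
If $n+i$ is a unit of $\sO$, then $\sigma^i\omega\in L_i$ and $L_i=L_{i+1}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:omega}. By Lemma \ref{lem:basis}, $L_i$ is the image of the degree $d$ part of the ideal $(t,\sigma^iB)$ of $\sO[t,\sigma^iX,\sigma^iB]$. By \eqref{eq:XB}, neither the ring nor the ideal changes when $i$ is replaced by $i+1$.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $\sO$ be the local ring at $n=0$. Let $u_1,\dots,u_a\in L_0$ and $v_1,\dots,v_b\in L_1$. Then
\[
\det(u_1,\dots,u_a,v_1,\dots,v_b)\quad\text{if }a+b=d,
\]
and
\[
\det(u_1,\dots,u_a,[g_0],v_1,\dots,v_b)\quad\text{if }a+b=d-1,
\]
have a pole of order at most $ab$ at $n=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:XB}, the lattices $L_0$ and $L_1$ have the bases
\[
f_i=[X^{d-1-i}B^{i+1}]\qquad\text{and}\qquad f_i'=[X^{d-1-i}(B+tX/n)^{i+1}]\qquad(0\leq i\leq d-1).
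\]
Let $L$ be the $\sO$-span of the vectors $n^if_i=n^{-1}[\mu_{i+1}]$. It contains $[g_0]=f_0$, and the determinant of any $d$ of its elements is divisible by $n^{\binom d2}$.

Formula \eqref{eq:red-mu} shows, by induction on $k$ and then on $i$, that $[t^k\mu_i]$ lies in the $\sO$-span of $[\mu_1],\dots,[\mu_d]$ for all $k\geq1$ and $0\leq i\leq d$. Therefore
\[
n^if_i'=n^{-1}[X^{d-1-i}(nB+tX)^{i+1}]\in L .
\]
Put $s(a)=(d-1)+(d-2)+\dots+(d-a)=a(d-1)-\binom a2$. Expanding in the two bases gives
\[
u_1\wedge\dots\wedge u_a\in n^{-s(a)}\textstyle\bigwedge^aL,\qquad v_1\wedge\dots\wedge v_b\in n^{-s(b)}\bigwedge^bL .
\]
So both determinants have a pole of order at most $s(a)+s(b)-\binom d2$. This number equals $ab$ when $a+b$ is $d$ or $d-1$.
\end{proof}

\subsection{The total degree}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Write $W$ for the determinant. By Lemma \ref{lem:regular}, its finite poles lie in $\{0,-1,\dots,-\rho\}$.

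Consider the point $n=-k$ with $0\leq k\leq\rho$. There $L_0=\dots=L_k$ and $L_{k+1}=L_{k+2}=\cdots$. In particular, orders of determinants may be computed in the basis $\sigma^k[g_j]$. Suppose that $a$ of the indices $i_1,\dots,i_d$ are smaller than $k$ and $b$ are larger. Put $a'=\min(a,b)$, so that $a'\leq\min(k,\rho-k)$. We apply Lemma \ref{lem:singular}, translated by $\sigma^k$.
\begin{itemize}
\item If $k$ is one of the indices, then by \eqref{eq:omega} the pole of $W$ has order at most $ab+d-1=\varphi(a')+d-1$.
\item Otherwise it has order at most $ab=\varphi(a')+a'\leq\varphi(a')+d-1$.
\end{itemize}
On the integers, $\varphi$ increases from $0$ to $\kappa$ and is maximal at $\kappa$. Thus $\varphi(a')\leq\varphi(\min(k,\rho-k,\kappa))$, and $\Delta_\rho W$ is a polynomial.

For $\rho=d-1$ the degree of $\Delta_\rho$ is $d(d-1)+\sum_{a=0}^{d-1}\varphi(a)=d(d-1)+\binom d3$. Each increase of $\rho$ by one adds $d-1+\varphi(\kappa)=e_d$. Finally, \eqref{eq:omega} and \eqref{eq:lattice} give $W=O(n^{-d(d-1)})$ at infinity.
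\end{proof}

\section{The irreducibility theorem}\label{sec:irred}

In this section $c$ is an indeterminate and $A$ is the local ring of $\C[c]$ at $c=1$. We write $M_c$ for the module of \S\ref{sec:module} with $\K=\C(c)$, and keep the notation $M$ for its specialization at $c=1$. The operator $\partial/\partial c-t$ commutes with $\nabla$ and with $\sigma$. It therefore induces a connection
\[
\sD\colon M_c\to M_c,\qquad\sD[f]=[\partial f/\partial c-tf],
\]
which commutes with $\sigma$. By \eqref{eq:red-m}, its matrix has entries in $A[n]$ of degree at most one in $n$.

\subsection{Irreducibility of the connection}

\begin{lemma}\label{lem:fourier}
The only $\sD$-stable $\C(c,n)$-subspaces of $M_c$ are $0$ and $M_c$.
\end{lemma}

\begin{proof}
Let $\sV=\C(n)[t^{\pm1},U,V]_d$. We first show that $0$ and $\sV$ are its only $\theta$-stable $\C(n)[t^{\pm1}]$-submodules.

The differential module spanned by $U,V$ is that of Kummer's equation $tU''+(1+t)U'-nU=0$. Choose an embedding of fields $\C(n)\to\C$. Since the image of $n$ is not an integer, this equation is irreducible. Its residue at $t=0$ is nonzero and nilpotent, so its differential Galois group contains a nontrivial unipotent element. An irreducible algebraic subgroup of $\mathrm{GL}_2$ with such an element contains $\mathrm{SL}_2$. Hence the $d$-th symmetric power is irreducible. A nonzero $\theta$-stable submodule of $\sV$ thus has full rank. The quotient by it is a finitely generated torsion module with a connection, and so is zero.

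Now let $M'\subseteq M_c$ be nonzero and $\sD$-stable, and put $\sW=\{f\in\sV\mid[f]\in M'\}$. Define $\partial f=\theta(f/t)$. For $f\in\sV$ we have
\[
[tf]=-\sD[f],\qquad[\partial f]=c\,[f].
\]
So $\sW$ is stable under $t$, under $\partial$, and under $\theta=\partial\circ t$. By Lemma \ref{lem:dimension}, $M'$ contains a nonzero element $\sum_ja_j(c)[U^{d-j}V^j]$ with $a_j\in\C(n)[c]$. This is the class of $\sum_ja_j(\partial)(U^{d-j}V^j)$, so $\sW\neq0$. Hence $\sW[1/t]=\sV$, and $t^kU^{d-j}V^j\in\sW$ for all $j$ and large $k$. By Lemma \ref{lem:dimension}, $M'=M_c$.
\end{proof}

\subsection{The leading part at infinity}
Let $\Lambda$ be the $\sigma$-lattice \eqref{eq:lattice} over $A[[1/n]]$. The operator $-\sD/n$ preserves $\Lambda$ and induces an $A$-linear map $T$ on $\ol\Lambda$. For $0\leq j<d/2$ put
\[
z_j:=\frac{c+d-j}{c+j},\qquad\tau_j:=z_j+z_j^{-1}-2,\qquad\lambda_j:=z_j^{\,d-2j}.
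\]
At $c=1$ we have $z_0>z_1>\dots>1$. Hence the differences between any two of $0,\tau_0,\tau_1,\dots$ are units of $A$, and so are those between any two of $1,\lambda_0,\lambda_1,\dots$.

\begin{lemma}\label{lem:blocks}
There is a decomposition into $\sigma$-lattices
\begin{equation}\label{eq:blocks}
\Lambda=\Lambda_*\oplus\bigoplus_{0\leq j<d/2}\Lambda_j
\end{equation}
whose summands are stable under $\sD/n$. The lattice $\Lambda_j$ has rank one, and $T=\tau_j$, $\ol\sigma=\lambda_j$ on $\ol\Lambda_j$. The lattice $\Lambda_*$ has rank $\lfloor d/2\rfloor$, and $T$ and $\ol\sigma-1$ are nilpotent on $\ol\Lambda_*$.
\end{lemma}

\begin{proof}
On $\C(c)[\tau,X,Y]$ consider the derivation $\delta$ and the automorphism $\Sigma$, both linear over $\C(c)[\tau]$, given by
\[
\delta X=X-Y,\quad\delta Y=X-Y-\tau Y,\qquad\Sigma X=(2+\tau)X-Y,\quad\Sigma Y=X .
\]
On linear forms $\delta=\Sigma-1-\tau$, so $\delta$ and $\Sigma$ commute. Let $\ol H$ be the cokernel of $\delta-c\tau$ on forms of degree $d$ in $X,Y$. Its defining relations are those obtained by setting $1/n=0$ in \eqref{eq:red-infty}, and $m_0,\dots,m_d$ is a basis. Thus $\ol\Lambda\otimes\C(c)$ is the span of the $g_j$ in $\ol H$, with $T$ acting as $\tau$ and $\ol\sigma$ acting as $\Sigma$. The quotient of $\ol H$ by this span has dimension one and is killed by $\tau$.

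Write $\tau=z+z^{-1}-2$. On linear forms $\Sigma$ has the eigenvalues $z,z^{-1}$, and the corresponding eigenvalues of $\delta$ are $1-z^{-1}$, $1-z$. On forms of degree $d$, the joint eigenvalues of $\delta-c\tau$ and $\Sigma$ are therefore
\begin{equation}\label{eq:joint}
\frac{z-1}{z}\big((c+d-j)-(c+j)z\big)\quad\text{and}\quad z^{d-2j}\qquad(0\leq j\leq d).
\end{equation}
For $j<d/2$, the product of the first expressions for $j$ and $d-j$ is $(c+j)(c+d-j)\,\tau(\tau-\tau_j)$. For $j=d/2$ the first expression is $-(c+d/2)\tau$. The characteristic polynomial of $\tau$ on $\ol H$ is proportional to $\det(\delta-c\tau)$. So that of $T$ is
\[
\tau^{\lfloor d/2\rfloor}\prod_{j<d/2}(\tau-\tau_j),
\]
and $\ol\Lambda$ is the direct sum of the generalized eigenspaces of $T$. Specializing $\tau$ in \eqref{eq:joint} shows that the only eigenvalue of $\ol\sigma$ is $1$ on the summand for $\tau=0$, and $\lambda_j$ on the summand for $\tau=\tau_j$.

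Lemma \ref{lem:formal}(2) now gives \eqref{eq:blocks}. The component of $\sD$ from one summand to a different one is linear and commutes with $\sigma$, so it vanishes by Lemma \ref{lem:formal}(1).
\end{proof}

\subsection{Boundedness on the unipotent block}
For $x\in\Lambda[n]$, let $\deg x$ be the least integer $k$ with $x\in n^k\Lambda$, and put $\deg0=-\infty$. By Lemma \ref{lem:blocks}, the operator $\sD+n\tau_j$ does not increase degrees on $\Lambda_j[n]$. On $\Lambda_*[n]$, the nilpotence of $T$ is not enough for our purpose, and we need the following stronger fact.

\begin{lemma}\label{lem:bounded}
For every $x\in\Lambda_*[n]$, the degrees of $\sD^kx$, $k\geq0$, are bounded above.
\end{lemma}

\begin{proof}
Let $\pr_*$ be the projection onto $\Lambda_*[n]$. This module is spanned by the $\pr_*[g_j]$, and $\sD^k\pr_*[g_j]=(-1)^k\pr_*[t^kg_j]$. Each $g_j$ is a combination of the $\mu_i$ with coefficients in $\Z[1/n]$. By the Leibniz rule it therefore suffices to bound the degrees of
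\[
y_{k,i}:=n^{-i/2}\pr_*[t^k\mu_i]\qquad(k\geq1,\ 0\leq i\leq d),
\]
where we have adjoined $n^{1/2}$ and allow half-integer degrees.

For $p\geq d+2$, let $\mathbf y_p$ be the column indexed by $0\leq i\leq d$ whose $i$-th entry is $y_{(p-i)/2,\,i}$ if $i\equiv p\pmod2$, and $0$ otherwise. Let $\eta_p$ be the largest degree of its entries. With $h=\lfloor d/2\rfloor$ we have $(\sD/n)^h\Lambda_*\subseteq n^{-1}\Lambda_*$. Since $y_{k+1,i}=-\sD y_{k,i}$, this gives the preliminary bound
\begin{equation}\label{eq:apriori}
\eta_p\leq\Big(1-\frac1h\Big)\frac p2+O(1).
\end{equation}

By \eqref{eq:red-mu},
\[
(d-i)\,y_{k,i+1}+i\,y_{k+1,i-1}=n^{-1/2}\big((c+i)\,y_{k+1,i}-(k+i)\,y_{k,i}\big).
\]
For $p\geq d+3$ this reads
\begin{equation}\label{eq:kac}
K\mathbf y_p=n^{-1/2}\big(C\,\mathbf y_{p+1}-E_p\,\mathbf y_{p-1}\big),
\end{equation}
where $(Kv)_i=(d-i)v_{i+1}+iv_{i-1}$, $C=\diag(c+i)$ and $E_p=\diag((p-1+i)/2)$.

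Up to transposition, $K$ is the matrix of the derivation exchanging two variables, acting on binary forms of degree $d$. So it has the simple eigenvalues $d,d-2,\dots,-d$. Let $\pi$ be the projection onto its kernel along its image. It has rank one if $d$ is even and is zero otherwise. The involution $i\mapsto d-i$ commutes with $K$ and conjugates $C$ to $2c+d-C$. Hence
\[
\pi C\pi=(c+d/2)\,\pi .
\]
Since $K$ is invertible on its image, \eqref{eq:kac} gives
\[
\deg\,(1-\pi)\mathbf y_p\leq\max(\eta_{p+1},\eta_{p-1})-\tfrac12 .
\]
Applying $\pi$ to \eqref{eq:kac} with $p-1$ in place of $p$ gives $\pi C\mathbf y_p=\pi E_{p-1}\mathbf y_{p-2}$, and so
\[
\deg\pi\mathbf y_p\leq\max\big(\deg\,(1-\pi)\mathbf y_p,\ \eta_{p-2}\big).
\]
Together these show that
\[
\eta_p\leq\max\big(\eta_{p+1}-\tfrac12,\ \eta_{p-1},\ \eta_{p-2}\big)\qquad(p\geq d+4).
\]

Suppose that $\eta_p>\max(\eta_{p-1},\eta_{p-2})$ for some $p\geq d+4$. Then $\eta_{p+1}\geq\eta_p+\frac12$, and the supposition holds again for $p+1$. By induction $\eta_{p+l}\geq\eta_p+l/2$ for all $l$, which contradicts \eqref{eq:apriori}. So $\eta_p\leq\max(\eta_{p-1},\eta_{p-2})$ for all $p\geq d+4$, and the $\eta_p$ are bounded above.
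\end{proof}

\subsection{Deformation of a submodule}
Let $\K=\C((c-1))$ and $M_\K=M_c\otimes_{\C(c,n)}\K(n)$.

\begin{proposition}\label{prop:deform}
If $M$ has a $\sigma$-stable subspace of dimension $k\geq1$, then so has $M_\K$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_k$ be a basis of the subspace with coordinates in $\C[n]$, and put $v=v_1\wedge\dots\wedge v_k$. Then $\sigma v=a(n)v$ with $a\in\C(n)$.

\emph{Step 1.} Apply Lemma \ref{lem:formal}(3) at $c=1$. It gives a set $J$ of indices $j<d/2$ such that $v$ is the specialization of an element of
\[
\mathcal E:=\textstyle\bigwedge^{k-|J|}\Lambda_*[n]\otimes\bigotimes_{j\in J}\Lambda_j[n]\ \subseteq\ \bigwedge^k\Lambda[n].
\]
Let $\sD$ act on the exterior power by the Leibniz rule, and put $\sD'=\sD+n\sum_{j\in J}\tau_j$. By Lemmas \ref{lem:blocks} and \ref{lem:bounded}, the iterates under $\sD'$ of any element of $\mathcal E$ have bounded degree.

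\emph{Step 2.} There is a unique vector $w$ with coordinates in $\C((1/n))[[c-1]]$ such that $\sD'w=0$ and $w|_{c=1}=v$. For any lift $\tilde v$ of $v$ it is given by Taylor's formula
\[
w=\sum_{l\geq0}\frac{(1-c)^l}{l!}\,(\sD')^l\,\tilde v .
\]
First take the lift whose coordinates do not depend on $c$. As the matrix of $\sD'$ has entries in $A[n]$, the coordinates of $w$ lie in $\C[n][[c-1]]$. Next take a lift in $\mathcal E$. By Step 1, the powers of $n$ occurring in $w$ are bounded above. Hence the coordinates of $w$ lie in $\C[[c-1]][n]\subseteq\K(n)$.

\emph{Step 3.} Let $v_i(c)$ be the solution of $\sD v_i(c)=0$ with value $v_i$ at $c=1$. Let $\psi\in\C[[c-1]]$ satisfy $\psi(1)=0$ and $\psi'=\sum_{j\in J}\tau_j$. By uniqueness,
\[
w=e^{-n\psi}\,v_1(c)\wedge\dots\wedge v_k(c).
\]
So $w$ satisfies the Pl\"ucker relations, and by Step 2 it defines a $k$-dimensional subspace of $M_\K$. Since $\sigma$ commutes with $\sD$, uniqueness also shows that $\sigma$ multiplies $v_1(c)\wedge\dots\wedge v_k(c)$ by $a(n)$. Thus $\sigma w=a(n)e^{-\psi}w$, and the subspace is $\sigma$-stable.
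\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
Suppose that the theorem fails. By Proposition \ref{prop:deform}, $M_\K$ has a nonzero proper $\sigma$-stable subspace $M'$. By Lemma \ref{lem:formal}(3), after extending scalars to $\K((1/n))$, either $M'$ is killed by the projection $\pr_0$ onto the line $\Lambda_0[n]$, or it contains this line.

We use the following observation. Elements of $\C(c)((1/n))$ which are linearly dependent over $\K(n)$ are linearly dependent over $\C(c,n)$. Indeed, one clears denominators in a relation and expands its coefficients in a basis of $\K$ over $\C(c)$.

In the first case, apply this to the coordinates of $\pr_0$. We find that $M_c\cap\ker\pr_0$ is nonzero. It is a proper subspace of $M_c$, and it is $\sD$-stable by Lemma \ref{lem:blocks}.

In the second case, apply it to the coordinates of a generator of $\Lambda_0$. We find that the space of $\C(c,n)$-linear forms on $M_c$ vanishing on $\Lambda_0$ is nonzero. It is a proper subspace of the dual of $M_c$, stable under the dual connection. So its annihilator is a nonzero proper $\sD$-stable subspace of $M_c$.

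Both cases contradict Lemma \ref{lem:fourier}.
\end{proof}

\section{Proofs of Theorems \texorpdfstring{\ref{thm:main}, \ref{thm:curve} and \ref{thm:zero}}{1.1, 1.2 and 1.3}}\label{sec:proofs}

We return to $c=1$. By Theorem \ref{thm:irred},
\begin{equation}\label{eq:cyclic}
u,\ \sigma u,\ \dots,\ \sigma^{d-1}u\quad\text{is a basis of $M$ for every nonzero } u\in M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Put $u=\sum_iq_i\,\sigma^i\omega$. We show that $u=0$; the theorem then follows from Lemma \ref{lem:evaluation}.

Suppose that $u\neq0$. By \eqref{eq:cyclic}, multilinearity and Proposition \ref{prop:det},
\[
P:=\Delta_{\rho+d-1}\det(u,\sigma u,\dots,\sigma^{d-1}u)
\]
is a nonzero polynomial of degree at most $b:=dE+\rho\,e_d+\binom d3$. Let $\nu\geq1$ be such that \eqref{eq:rec} holds at $\nu,\dots,\nu+d-1$. By Lemma \ref{lem:evaluation}, the coordinate vectors of $u,\dots,\sigma^{d-1}u$ at $\nu$ are all annihilated by the nonzero vector $(\gamma_j(\nu))_j$. Hence $P(\nu)=0$. The hypothesis provides $b+d$ consecutive integers, and therefore $b+1$ zeros of $P$. This is a contradiction.
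\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The $d\times(\rho+1)$ matrix of coordinates of $\omega,\dots,\sigma^\rho\omega$ has entries in $\Q(n)$, and it has rank $d$ by \eqref{eq:cyclic}. By Proposition \ref{prop:det} and Theorem \ref{thm:forney}, its kernel has a basis of $\rho+1-d$ polynomial vectors whose degrees have sum at most $(\rho+1-d)e_d+\binom d3$. One of them satisfies the stated bound, and it gives a recurrence by Lemma \ref{lem:evaluation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For $0\leq i\leq d$ put
\begin{equation}\label{eq:pi}
p_i:=(-1)^i\,\Delta_d\,\det\big(\omega,\dots,\sigma^{i-1}\omega,\sigma^{i+1}\omega,\dots,\sigma^d\omega\big).
\end{equation}
The entries are the coordinates of $\sigma^l\omega=(n+l)^{-d}[t(\sigma^lX)^d]$, computed by \eqref{eq:XB} and \eqref{eq:red-m}. By Proposition \ref{prop:det}, the $p_i$ are polynomials of degree at most $\binom d3+e_d$. By \eqref{eq:cyclic}, $p_0$ and $p_d$ are nonzero. Cramer's rule gives $\sum_ip_i\,\sigma^i\omega=0$, and Lemma \ref{lem:evaluation} turns this into the recurrence.

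(2) If \eqref{eq:rec} holds for all large $n$, then the proof of Theorem \ref{thm:zero} shows that $\sum_iq_i\,\sigma^i\omega=0$. For $\rho<d$ this forces all $q_i$ to vanish, by \eqref{eq:cyclic}.

(3) Let $\Lambda'$ be the $\C[[1/n]]$-span of all $\sigma^i\omega$, $i\in\Z$. By \eqref{eq:omega}, \eqref{eq:lattice} and \eqref{eq:cyclic}, it is a $\sigma$-lattice with $\Lambda'[n]=\Lambda[n]$. The image of $\omega$ is a cyclic vector for $\ol\sigma$ on $\ol{\Lambda'}$. By Nakayama's lemma, $\omega,\dots,\sigma^{d-1}\omega$ is a basis of $\Lambda'$. So the limit in (3) exists and is the characteristic polynomial of $\ol\sigma$ on $\ol{\Lambda'}$. By Lemma \ref{lem:formal}(1) and (2), this polynomial does not depend on the choice of $\sigma$-lattice in $\Lambda[n]$. It is therefore given by Lemma \ref{lem:blocks} at $c=1$.
\end{proof}

\begin{remark}
For $d=2$, formulas \eqref{eq:XB} and \eqref{eq:red-m} give
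\[
\sigma[g_0]=\Big(10+\frac4n\Big)[g_0]-3[g_1],\qquad\sigma[g_1]=3[g_0],\qquad\omega=\frac2n[g_0].
\]
Eliminating $[g_1]$ recovers the known recurrence
\[
(n+2)\,r_2(n+2)-(10n+14)\,r_2(n+1)+9n\,r_2(n)=0
\]
for the sequence $2,14,106,838,\dots$.
\end{remark}

\end{document}
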